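# The quantum Kirwan morphism via curves with vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Woodward's theorem that affine gauged maps define a morphism $QH_G(X)\to QH(X/\!/G)$ which turns the graph potential of the quotient into the large area gauged potential. The group may be non-abelian and the quotient may be an orbifold. We regard a scaling as a vector field. Differentiating along it removes the base points of a gauged map, so that limits of domains become limits of ordinary stable maps.

---

Let a connected complex reductive group $G$ act on a smooth polarized projective variety $X$, with finite stabilizers on the semistable locus. Write $Y=X/\!/G$ for the quotient stack, $\bar Y$ for its coarse space and $\bar I$ for its rigidified inertia stack. To include linear actions, we allow more generally a smooth closed $G$-subvariety $X\subset\mathbb P(W)\times W'$, where $W,W'$ are representations and $\mathbb C[X]^G=\mathbb C$. After replacing the polarization $L=\mathcal O(1)$ by a power, its invariant sections cut out the unstable locus and embed $\bar Y$ in some $\mathbb P^N$.

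The *energy* of $d\in H_2^G(X,\mathbb Q)$ is its pairing with $c_1^G(L)$. Let $\Lambda$ be the ring of series $\sum c_dq^d$ with finitely many terms below each energy. Put $QH_G(X)=H_G(X)\otimes\Lambda$ and $QH(Y)=H(\bar I)\otimes\Lambda$. Signs for odd classes are suppressed.

Let $C$ be a smooth connected projective curve. The *gauged potential* and the *graph potential* are the formal functions

$$\tau_X^G(\alpha)=\sum_{n,d}\frac{q^d}{n!}\int_{[\overline{\mathcal M}{}^G_n(C,X,d)]}\prod_{i=1}^n\mathrm{ev}_i^*\alpha,\qquad
\tau_Y(\gamma)=\sum_{r,d}\frac{q^d}{r!}\int_{[\overline{\mathcal M}_r(C,Y,d)]}\prod_{j=1}^r\mathrm{ev}_j^*\gamma\,\big|_{\zeta=c_1(T_j)} .$$

The first integral is over gauged maps that are Mundet semistable for an area parameter $\rho$. The second is over twisted stable maps to $C\times Y$ of class $(1,d)$. There $\gamma\in QH(Y)[[\zeta]]$, and $T_j$ is the tangent line of $C$ at the image of the $j$-th marking.

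**Theorem** (Woodward [W1, W2, W3]).

(a) (Quantum Kirwan morphism) *Stable $n$-marked affine gauged maps of bounded energy form a proper Deligne–Mumford stack with a virtual class. Equivariant integration over these stacks defines a deformation $\kappa:QH_G(X)\to QH(Y)[[\zeta]]$ of the Kirwan map, which at $\zeta=0$ is a morphism of CohFT algebras.*

(b) (Adiabatic limit) *Coefficient by coefficient, $\lim_{\rho\to\infty}\tau_X^G=\tau_Y\circ\kappa$.*

(c) (Localized adiabatic limit) *The localized potentials satisfy $\tau^G_{X,\pm}=\tau_{Y,\pm}\circ\kappa$.*

In [W3] the substitution for $\zeta$ is written $\zeta=-\psi$. The cotangent line here must be that of $C$: Example 4.1 shows that (b) fails for the cotangent line of the nodal domain.

Woodward, building on Gaio–Salamon [GS] and Ziltener [Zi], proves the theorem with a cobordism of scaled gauged maps. He obtains properness from compactness theorems for vortices and Hitchin–Kobayashi correspondences, and treats the boundary by splitting axioms for colored trees. González–Solis–Woodward [GSW] later proved properness algebraically. They combine Schmitt's quotient construction, a version of the boundedness argument of Ciocan-Fontanine–Kim–Maulik [CKM], and the two general theorems quoted in Section 2.

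We keep Woodward's cobordism and those two theorems. The rest is replaced by three short arguments.

- The scaling becomes a regular section of a line bundle. Monotonicity is then automatic, and the boundary is governed by one local equation (Lemma 1.2).
- Boundedness follows from one inequality of degrees (Lemma 1.5).
- The limit of the domain is the stable limit of the map given by a linear system together with all its derivatives (Proposition 2.1).

Vector fields were used by Zahariuc [Za] to compactify configurations of points modulo translation. Proposition 2.1 is in the spirit of the description of stable trees by limits of orbits [GG], and uses the derivative ideals familiar from resolution of singularities. Other borrowed arguments are credited where they occur.

## 1. Scaled gauged maps

In this section we define the moduli stacks, bound them, and describe their boundary. Twisted curves are balanced. We use that they form a smooth algebraic stack, and that at a node of order $m$ the smoothing parameter of the coarse curve is the $m$-th power of that of the twisted curve [Ol].

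### 1.1. Scaled curves

**Definition 1.1** (Scaled curves). A *scaled curve* is a twisted nodal curve $\Sigma$, with coarse curve $S$, carrying one of the following structures.

(a) (Type $C$) The curve is unmarked and has the genus of $C$. It has a map $\pi:S\to C$ of degree one and a section $v\in H^0(\omega_S^{-1}\otimes\pi^*\omega_C)$. The *root*, or *principal component*, is the one mapping onto $C$. Contracting $v$ with $d\pi$ gives a constant $\epsilon$.

(b) (Type $\mathbb A$) The curve has genus zero and one possibly twisted marking $z_0$. It has a section $v\in H^0(\omega_S^{-1})$ vanishing to order at least two at $z_0$. The *root* is the component containing $z_0$. No component is principal.

In both cases the dual graph is a rooted tree. The section $v$ acts on functions as a derivation, in type $C$ after a local trivialization of $\omega_C$.

Let $\mathfrak S$ be the stack of scaled curves of either type, and $\mathfrak S^\circ$ the open locus where $\Sigma$ is irreducible and $v\ne0$. Let $[\mathfrak S]$ be the cycle of the closure of $\mathfrak S^\circ$. A *comb* is a scaled curve with $v=0$ on the root, all of whose other components, the *teeth*, meet the root and have $v\neq0$. A comb may have no teeth.

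**Lemma 1.2** (Structure of scaled curves).

(a) *The section $v$ vanishes on every component that has a child. On a non-principal component without children, it is a constant multiple of $\partial_w$, for an affine coordinate $w$.*

(b) *The complement of $\mathfrak S^\circ$ has dimension one less than $\mathfrak S^\circ$, and its strata of that dimension consist of combs.*

(c) *Near a comb whose nodes have orders $m_1,\dots,m_r$, write $v=\epsilon\,\partial_x$ on the root. Then $\epsilon$ vanishes on $[\mathfrak S]$ to order $m_1\cdots m_r$ along the stratum of that comb.*

In (c), $x$ is a local coordinate on $C$ in type $C$, and an affine coordinate on the root in type $\mathbb A$.

*Proof.* (a) In type $\mathbb A$ regard $v$ as a section of $\omega_S^{-1}(-z_0)$ vanishing at $z_0$. Proceed outward from the root. On a principal component with children the line bundle has negative degree. On any other component with $k$ children it has degree $1-k$, and by induction $v$ vanishes at the parent node or at $z_0$. So $v=0$ if $k>0$. If $k=0$, then $v$ is a vector field with a double zero.

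(b) Consider a stratum with $k$ nodes and $r$ components on which $v\neq0$. By (a), its dimension is that of the stack of underlying curves plus $r-k$. On $\mathfrak S^\circ$ we have $r-k=1$. Elsewhere $r\le k$, with equality exactly for combs.

(c) Let $w_j$ be an affine coordinate on the $j$-th tooth. The gluing $x-x_j=\delta_j^{m_j}w_j$ defines a versal family of twisted curves with parameters $x_j,\delta_j$. The fields $\epsilon\partial_x$ and $a_j\partial_{w_j}$ glue to a scaling over the scheme

$$U:\qquad a_1\delta_1^{m_1}=\dots=a_r\delta_r^{m_r}=\epsilon,\qquad a_j\ne0 .$$

Since $\epsilon$ and the $a_j$ can be read off from $v$, the scheme $U$ is closed in a chart of $\mathfrak S$. It contains the part of that chart over $\mathfrak S^\circ$. It is finite and flat over the space of $(\epsilon,a_j,x_j)$, and étale where $\epsilon\ne0$, so it is the reduced closure of that part. Setting $\epsilon=0$ gives the equations $\delta_j^{m_j}=0$. ∎

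In type $\mathbb A$ we have $\chi(\omega_S^{-1}(-2z_0))=1$. So $\mathfrak S$ is locally a zero locus in a smooth stack, of expected dimension $\dim\mathfrak S^\circ$. By (b) it is a reduced local complete intersection in which $\mathfrak S^\circ$ is dense. Thus $[\mathfrak S]$ is its fundamental class.

### 1.2. Moduli stacks

**Definition 1.3** (Scaled gauged maps). A *scaled gauged map* consists of a scaled curve $\Sigma$, a $G$-bundle $P\to\Sigma$, and a twisted stable map $u:\hat\Sigma\to P(X)$ with markings $z_1,\dots,z_n$, together with $z_0$ in type $\mathbb A$. The projection $c:\hat\Sigma\to\Sigma$ must be an isomorphism except that it may contract trees of rational curves, called *bubbles*.

A *defect* is a point of $\Sigma$ which is the image of a bubble, of one of $z_1,\dots,z_n$, or of a point where $u$ is unstable. We require that

(a) there are finitely many defects, and $v\ne0$ at each of them;

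(b) the map to $Y$ defined away from the defects is representable.

The object is *stable* if every non-principal component of $\Sigma$ that has no defects and maps to a point of $\bar Y$ has at least three special points.

Write $\mathcal M_n(C)$ and $\mathcal M_n(\mathbb A)$ for the stacks of stable objects, and $\mathcal M_n$ for either one.

**Remark 1.4** (Comparison with one-forms). The one-form $c^*(1/v)$ on $\hat\Sigma$ is infinite where $v=0$ and zero on the bubbles. It is a scaling in the sense of [W2]. Conversely, one recovers $(\Sigma,v)$ from such a form by contracting the components where it is zero and inverting. Hence $\mathcal M_n(\mathbb A)$ is Woodward's stack of affine gauged maps, and the map $\kappa$ below is his.

Let $\mathfrak M_n$ be the stack of domains $(\Sigma,v,c,z_1,\dots,z_n)$, with bubbles and markings over $\{v\ne0\}$. The relative Fulton–MacPherson spaces of the smooth curve $\{v\neq0\}$ provide charts for it. So $\mathfrak M_n\to\mathfrak S$ is smooth, and bubbles occur along a relative normal crossing divisor. Let $[\mathfrak M_n]$ be the pull-back of $[\mathfrak S]$.

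Maps from $\hat\Sigma$ to $X/G$ form an algebraic stack over $\mathfrak M_n$ [AOV, Appendix C]. It is an open condition that the bundle come from $\Sigma$. Conditions (a) and (b) are open as well, since the defects of a family form a closed set.

Stability of $u$ and stability in the sense of Definition 1.3 together say that the automorphism group is finite. Indeed, on a non-principal component with $v\ne0$ the automorphisms preserving $v$ are the translations, and a single defect excludes them. On the other components this is the usual criterion for twisted stable maps. Automorphisms of $P$ fixing $u$ are finite in number because $u$ is generically stable on each component of $\Sigma$.

Thus $\mathcal M_n$ is an open Deligne–Mumford substack of the stack of maps. The morphism $\phi:\mathcal M_n\to\mathfrak M_n$ has the standard relative obstruction theory, dual to $R\Gamma(\hat\Sigma,u^*T_{X/G})$. It is perfect, because $H^{-1}$ consists of infinitesimal automorphisms. Using the virtual pull-back of [BF, Ma], set

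$$[\mathcal M_n]=\phi^![\mathfrak M_n].$$

We will use that $\phi^!$ commutes with finite push-forward and with Gysin maps, and is functorial for compatible triples of obstruction theories [Ma, Section 4].

### 1.3. Boundedness and the large area chamber

**Lemma 1.5** (Degrees of subbundles). *For each representation $V$ of $G$ there is a constant $b_V$ with the following property. If $(P,u)$ is a generically semistable map from a smooth twisted curve to $X/G$, then every line subbundle $A\subset P(V)$ satisfies $\deg A\le b_V\deg u^*L$.*

*Proof.* Let $x\in X^{ss}$ and $0\ne a\in V$. Choose an invariant section $s$ of $L$ with $s(x)\neq0$. In the affine variety $X_s\times V$ all stabilizers are finite, so all orbits are closed. Hence some invariant function vanishes on $X_s\times0$ but not at $(x,a)$. Taking a homogeneous part and clearing denominators gives

$$F\in\big(H^0(X,L^k)\otimes\mathrm{Sym}^lV^\vee\big)^G,\qquad l>0,\qquad F(x,a)\ne0 .$$

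Finitely many such $F$ have no common zero on $X^{ss}\times(V-0)$. One of them induces a non-zero section of $u^*L^k\otimes A^{-l}$. Since $\deg u^*L\ge0$, we may take for $b_V$ the largest of the ratios $k/l$. ∎

**Proposition 1.6** (Boundedness). *The part of $\mathcal M_n$ of energy at most $\mathcal E$ is of finite type.*

*Proof.* The invariant sections of $L$ show that each component of $\Sigma$ has non-negative integral energy. This energy is positive if the component has an unstable point or maps non-trivially to $\bar Y$. Non-constant bubbles also have positive energy. So stability bounds the number of components of $\hat\Sigma$, and representability bounds the orders of the twisted points. The domains therefore form a bounded family.

Embed $G$ in some $SL(V)$. On each component of $\Sigma$ the bundle $P(V)$ has degree zero, and the degrees of its line subbundles are bounded above by Lemma 1.5. By Riemann–Roch and induction on the rank, it is an iterated extension of line bundles of bounded degree. Such bundles form a bounded family.

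The remaining data are the gluings at the nodes, a section of the bundle with affine fiber $SL(V)/G$, a line subbundle $u^*L^{-1}\subset c^*P(W)$ of bounded multidegree, and a section of $P(W')$. Each is parametrized by a stack of finite type. ∎

We recall Mundet's condition. Fix a rational invariant inner product on cocharacters. A rational cocharacter $\lambda$ determines a parabolic $Q_\lambda$, preserving the subspaces $W_{\ge a}$ of weight at least $a$, and a dual rational character $\lambda^*$ of $Q_\lambda$. For a reduction $\sigma$ of $P\to C$ to $Q_\lambda$, let $\deg(\sigma,\lambda)$ be the degree of the line bundle associated to $\lambda^*$.

If $\lim_{t\to0}\lambda(t)x$ exists, let $\mathrm{wt}(x,\lambda)$ be the least weight occurring in the $W$-coordinate of $x$. A gauged map is *$\rho$-semistable* if

$$\deg(\sigma,\lambda)+\rho\,\mathrm{wt}(x,\lambda)\le0 \tag{1}$$

whenever $\lambda\neq0$ and the limit exists. Here $x$ is the generic value of $u$ on $C$ in a trivialization of $\sigma$. The map is *$\rho$-stable* if the inequalities are strict.

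The next statement is known; see [GSW]. The second half of the proof is the instability flag argument of Ramanan–Ramanathan [RR].

**Lemma 1.7** (Large area chamber). *Fix $\mathcal E$ and let $\rho$ be large. A gauged map on $C$ of energy at most $\mathcal E$ is $\rho$-stable if it is generically semistable, and is not $\rho$-semistable otherwise.*

*Proof.* Suppose that the map is generically semistable. The Hilbert–Mumford criterion gives $\mathrm{wt}(x,\lambda)\le-b|\lambda|$. The constant $b>0$ is uniform, since only finitely many sets of weights of a maximal torus occur.

Take $\lambda$ dominant. Then $\lambda^*$ is a non-negative combination, with coefficients $O(|\lambda|)$, of those members $\chi$ of a fixed finite set of dominant weights that extend to $Q_\lambda$. Each such $\chi$ gives a highest weight line subbundle of $P(V_\chi)$. By Lemma 1.5, $\deg(\sigma,\lambda)\le b'\mathcal E|\lambda|$ for a constant $b'$. So (1) holds strictly for large $\rho$.

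Suppose that the map is generically unstable. By [Ki, Sections 12–13] and [HL, Section 2.1], the unstable locus is a finite union of strata $G\times_{Q_\lambda}U_\lambda$ with $\lambda\neq0$ and

$$U_\lambda\subset\mathbb P(W_{\ge|\lambda|^2})\times W'_{\ge0}.$$

At each point of $U_\lambda$ we have $\mathrm{wt}(x,\lambda)=|\lambda|^2$. Moreover some polynomial on $W_{\ge|\lambda|^2}\times W'_{\ge0}$, homogeneous of degree $k>0$ in the first factor and transforming under $Q_\lambda$ by $k\lambda^*$, is non-zero at that point.

The stratum containing the generic value of $u$ defines a reduction $\sigma$ on an open subset of $C$. It extends to $C$ since $G/Q_\lambda$ is proper. One of the polynomials above gives a non-zero map from $u^*L^{-k}|_C$ to the line bundle associated to $k\lambda^*$. Bubbles have non-negative energy, so $\deg(\sigma,\lambda)\ge-\mathcal E$. The left side of (1) is then at least $\rho|\lambda|^2-\mathcal E$, which is positive for large $\rho$. ∎

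If $\epsilon\ne0$ then $\Sigma=C$. Hence, in bounded energy, the fiber of $\epsilon:\mathcal M_n(C)\to\mathbb A^1$ over $1$ is $\overline{\mathcal M}{}^G_n(C,X)$ for all large $\rho$, with its usual obstruction theory.

### 1.4. Cutting off the teeth

Let $\mathbb C^\times$ act on $\mathcal M_n(\mathbb A)$ by rescaling $v$. An object of the quotient stack has a line $\ell$ and a scaling with values in $\ell^{-1}$. Put $\zeta=c_1(\ell)$. Let $\mathrm{ev}_\infty:\mathcal M_n(\mathbb A)\to\bar I$ be evaluation at $z_0$ followed by inversion of the band.

Let $\mathbf I=(I_1,\dots,I_r)$ be an ordered partition of $\{1,\dots,n\}$ into possibly empty sets. Let $\mathfrak D_{\mathbf I}$ be the stack of domains with $r$ distinguished nodes, none lying beyond another, such that $v=0$ on the piece containing the root and the markings beyond the $j$-th node are those in $I_j$. The map $\mathfrak D_{\mathbf I}\to\mathfrak M_n$ is finite and representable, as it is a choice of nodes subject to a closed condition. Let $[\mathfrak D_{\mathbf I}]$ be the cycle of the closure of the combs with $r$ teeth, and put

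$$\mathcal D_{\mathbf I}=\mathfrak D_{\mathbf I}\times_{\mathfrak M_n}\mathcal M_n,\qquad[\mathcal D_{\mathbf I}]=\phi^![\mathfrak D_{\mathbf I}].$$

In type $C$ put $\mathcal K_r=\overline{\mathcal M}_r(C,Y)$. In type $\mathbb A$ put $\mathcal K_r=\overline{\mathcal M}_{0,r+1}(Y)$ and let the lines $T_j$ be trivial.

**Proposition 1.8** (Cutting edges). *There is an isomorphism*

$$\mathcal D_{\mathbf I}\cong\mathcal K_r\times_{(\bar I\times B\mathbb C^\times)^r}\prod_{j=1}^r\big[\mathcal M_{I_j}(\mathbb A)/\mathbb C^\times\big],$$

*where the fiber product identifies $(\mathrm{ev}_j,T_j)$ with $(\mathrm{ev}_\infty,\ell)$. Under it, $[\mathcal D_{\mathbf I}]$ is the Gysin pull-back along the diagonal of the product of the virtual classes.*

*Proof.* Cut at the distinguished nodes. The piece containing the root has no defects, so it carries a twisted map to $Y$. A scaling which is zero on that piece is the same as a scaling of type $\mathbb A$, with values in $T_j^{-1}$, on each of the other pieces. Stability is a condition on individual components. Near the nodes the maps take values in $Y$, so they glue along $\bar I$ [AGV, Section 5.2]. This gives the isomorphism.

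The virtual classes are compared as in [Be] and [AGV, Section 5.3]. The stack $\mathfrak D_{\mathbf I}$ is étale over the stack parametrizing the cut pieces, and $[\mathfrak D_{\mathbf I}]$ is the pull-back of its fundamental class. Normalization at the nodes gives the triangle

$$R\Gamma(\hat\Sigma,u^*T_{X/G})\to\bigoplus_{\text{pieces }\hat\Sigma'}R\Gamma(\hat\Sigma',u^*T_{X/G})\to\bigoplus_{j=1}^r\mathrm{ev}_j^*T_{\bar I}.$$

This is a compatibility of obstruction theories over the diagonal of $\bar I^r$. Functoriality of virtual pull-back gives the claim. ∎

## 2. Properness

In this section we verify the valuative criterion, using two general results.

- [AV, Theorem 1.4.1] Over a noetherian base of characteristic zero, twisted stable maps of fixed genus, degree and number of markings, to a proper Deligne–Mumford stack with projective coarse space, form a proper stack.
- [CS, Théorème 6.13] A $G$-bundle on the complement of finitely many closed points in a regular two-dimensional scheme extends over those points.

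Let $R$ be a discrete valuation ring over $\mathbb C$, with uniformizer $t$ and fraction field $K$. We pass to finite extensions without comment. Fix a stable scaled gauged map over $K$, with $\epsilon\in R$ in type $C$. Until Theorem 2.4, assume that $\Sigma_K$ is irreducible and $v\ne0$.

### 2.1. The limit of the domain

Let $Z\subset S_K$ be the set of defects, and $f:S_K\to\bar Y\subset\mathbb P^N$ the morphism induced by $u$.

A *model* is a nodal curve $S$ over $R$ extending $S_K$, together with $\pi$ or $z_0$. It is a normal surface with reduced special fiber. A point of $S$ is *bad* if it lies in the closure of $Z$, or if the rational map $f$ is undefined there. There are finitely many bad points on the special fiber.

The model is *admissible* if $v$ extends to a regular section that is non-zero at all bad points. An admissible model is *stable* if every non-principal component of the special fiber that has no bad points and on which $f$ is constant has at least three special points.

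**Proposition 2.1** (Limit of the domain). *There is a unique stable admissible model.*

*Proof.* Write $f=[p_0:\dots:p_N]$, where the common zeros of the $p_i$ on the generic fiber are exactly the points of $Z$. In type $\mathbb A$, take the $p_i$ to be polynomials in a coordinate $w$ with $v=\partial_w$. In type $C$, take them to be sections of a line bundle on $C_R$, and regard them locally as functions.

On any model consider the fractional ideals

$$\mathcal I=(p_i)_i\quad\subset\quad\mathcal J=(v^kp_i)_{i,\,k\ge0}.$$

They do not depend on the local trivializations. At points of $Z$ the ideal $\mathcal J$ is the unit ideal. Hence $\mathcal I\neq\mathcal J$ along the closure of $Z$.

Define a map $\Phi:S_K\to B$ to a projective $R$-scheme as follows. In type $\mathbb A$, it is the map to projective space whose coordinates are the non-zero derivatives $v^kp_i$. In type $C$, $B$ is the blow-up of $C_R$ along $\mathcal J$, and $\Phi$ is the inclusion of its generic fiber. In either type, $\Phi$ extends to a model exactly when $\mathcal J$ is invertible on it, and then $\mathcal J=\Phi^*\mathcal O(1)$.

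We show that *a model is admissible and stable if and only if $\Phi$ extends to a stable map on it*. The map $\Phi$ is non-constant, because the given object is stable. So the proposition will follow from existence and uniqueness of limits of stable maps.

*Step 1: if $v$ is regular on $S$, then $S$ is admissible if and only if $\mathcal J$ is invertible.* In this case $\mathcal J$ is the smallest $v$-invariant fractional ideal containing $\mathcal I$. Let $y$ be a closed point.

(i) Suppose $y$ is not bad. Then $\mathcal I_y=(g)$, where the divisor of $g$ is supported on the special fiber and $z_0$. Since $v(t)=0$ and $v$ vanishes on $z_0$, the function $v(g)/g$ is regular in codimension one, hence regular. So $\mathcal J_y=\mathcal I_y$.

(ii) Suppose $v(y)\ne0$. Then $y$ is a smooth point of the special fiber other than $z_0$. Write $\mathcal I_y=t^a\mathcal I'$, where $\mathcal I'\subset\mathcal O_y$ contains a function that is not divisible by $t$. Some derivative of that function is a unit. So $\mathcal J_y=(t^a)$.

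(iii) Suppose $v(y)=0$ and $\mathcal J_y=(g)$. Both $(g)$ and $\mathfrak m_y$ are $v$-invariant, hence so is $g\mathfrak m_y$. By minimality of $\mathcal J_y$, the ideal $g\mathfrak m_y$ does not contain $\mathcal I_y$. So $\mathcal I_y=\mathcal J_y=(g)$, and $y$ is not bad.

Statements (i) and (ii) give one implication, and (iii) gives the other.

*Step 2: on an admissible model the two notions of stability agree.* By (i), $\mathcal I=\mathcal J$ at points that are not bad. Conversely, a point where $\mathcal I$ equals the invertible ideal $\mathcal J$ is not bad. So the bad points are the common zeros of the $p_i$, viewed as sections of $\Phi^*\mathcal O(1)$. On a non-principal component, this bundle therefore has degree zero exactly when there is no bad point and $f$ is constant.

*Step 3: if $\Phi$ extends to a stable map on $S$, then $v$ is regular on $S$.* Otherwise let $a>0$ be least such that $t^av$ is regular. Let $E$ be a component of the special fiber on which $t^av\ne0$. It is not principal, because $\epsilon\in R$. By Lemma 1.2(a) it has no children. So it has a single special point, and $\Phi$ is non-constant on it.

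Among the functions $v^kp_i$, choose $g$ generating $\mathcal J$ at the generic point of $E$, and let $h$ be any other. The derivatives $v(g)$ and $v(h)$ belong to $\mathcal J$, so

$$v(h/g)=v(h)/g-(h/g)\,v(g)/g$$

is regular at the generic point of $E$. Hence the non-zero vector field $t^av|_E$ kills every ratio $h/g|_E$. These ratios are then constant, and so is $\Phi|_E$. This is a contradiction. ∎

**Example 2.2** (Two markings moving apart). Let $Y$ be a point and $Z=\{0,1/t\}$, in type $\mathbb A$. Then $\Phi=[tw^2-w:2tw-1:2t]$. The stable limit of these conics has two components of degree one, attached to a contracted component carrying $z_0$. This is the comb with one marking on each tooth.

### 2.2. The limit of the map

The following use of [AV] and [CS] is modelled on [CKM] and [GSW].

**Proposition 2.3** (Limit of the map). *The coarse curve of any extension over $R$ of the given scaled gauged map is admissible. Every admissible model underlies an extension, unique up to unique isomorphism, and the defects of this extension are the bad points.*

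*Proof.* The defects of an extension form a closed set, outside which $f$ is defined. So bad points are defects, which proves the first claim.

*Existence.* Let $S$ be admissible, and let $U\subset S$ be the complement of the bad points. Since $Y$ is proper, the map $\Sigma_K-Z\to Y$ extends to a representable map on a curve twisted at $Z$. Mark the points of $Z$, and take the twisted stable limit $\Sigma'\to S\times Y$ of the graph.

No curve in $\Sigma'$ lies over a point of $U$. Indeed, $S$ has rational singularities, so such a fiber would be a tree of rational curves. The coarse map would be constant on it, since $f$ is defined on $U$. It would meet the rest of the special fiber and the markings in at most two points, contradicting stability.

Thus $\Sigma'$ gives a twisted curve over $U$ with a representable map to $Y$. Glue it to $S$ near the bad points to obtain $\Sigma$. The map to $Y$ and the given generic bundle define a $G$-bundle outside finitely many regular, untwisted closed points. By [CS] it extends to a bundle $P$ on $\Sigma$.

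The induced section of $P(W')$ extends by normality. The part of $P(X)$ lying over this section is proper over $R$, with projective coarse space. Let $u:\hat\Sigma\to P(X)$ be the twisted stable limit of the given map there.

Over $U$ the map $u$ factors through the section already constructed. The argument used for $\Sigma'$ shows that $\hat\Sigma\to\Sigma$ contracts nothing over $U$. Being representable and birational with normal target, it is an isomorphism there. Hence all defects are bad, and we have a scaled gauged map.

*Uniqueness.* Away from the defects, the map $\Sigma\to S\times_{\bar Y}Y$ is finite and representable, and its source is normal. So it is the normalization of the target in the generic fiber. Two extensions with coarse curve $S$ therefore agree outside finitely many regular, untwisted closed points. The isomorphism of bundles extends uniquely over these points, because $G$ is affine. The two stable maps to $P(X)$ then agree by [AV]. ∎

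**Theorem 2.4** (Properness). *In bounded energy, $\mathcal M_n(\mathbb A)$ is proper, and $\epsilon:\mathcal M_n(C)\to\mathbb A^1$ is proper.*

*Proof.* By Proposition 1.6 it suffices to show that every $K$-point has a unique stable extension. If $\Sigma_K$ is irreducible and $v\neq0$, this follows from Propositions 2.1 and 2.3.

Otherwise cut off the components on which $v\ne0$. By Lemma 1.2(a), this lifts the point to some $\mathcal D_{\mathbf I}$. The map $\mathcal D_{\mathbf I}\to\mathcal M_n$ is finite and $\bar I$ is separated. So by Proposition 1.8, an extension of the point is the same as an extension of each piece. The piece containing the root extends uniquely by [AV], and the others by the case already treated. ∎

## 3. Quantum Kirwan morphism and the adiabatic limit theorem

In this section we prove parts (a) and (b). Both are obtained by applying $\phi^!$ to a divisor on $\mathfrak M_n$.

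### 3.1. Quantum Kirwan morphism

Consider $n$ distinct points $w_i\in\mathbb A^1$ modulo translation. The differences $w_i-w_j$ and the cross-ratios of $\infty,w_1,\dots,w_n$ embed this space in a product of projective lines. Its closure is the complexified multiplihedron $\overline M_{n,1}$ of Ma'u–Woodward [MW]. For $n\le1$ it is a point. It has two kinds of boundary divisors, and is smooth at their generic points.

- For a subset $I$ with $|I|\ge2$, there is $D_I\cong\overline M_{0,|I|+1}\times\overline M_{n-|I|+1,1}$. It is generically cut out by $w_i-w_j$, with $i,j\in I$.
- For a partition $\Pi=\{I_1,\dots,I_r\}$ into $r\ge2$ non-empty blocks, there is $D_\Pi\cong\overline M_{0,r+1}\times\prod_j\overline M_{|I_j|,1}$. It is generically cut out by $1/(w_i-w_j)$, with $i,j$ in different blocks.

There is a stabilization morphism $\mathrm{st}:\mathfrak M_n(\mathbb A)\to\overline M_{n,1}$. The cross-ratios extend because $\hat\Sigma$ is a marked nodal curve. For the differences, choose locally on the base a map $x:S\to\mathbb P^1$ of degree one with $x(z_0)=\infty$, non-constant on the last component common to the paths from the root to $z_i$ and $z_j$. Then

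$$w_i-w_j=\frac{x(z_i)-x(z_j)}{(vx)(z_j)} .\tag{2}$$

If the numerator vanishes, both markings lie over that component, so the denominator does not vanish. Hence (2) defines a morphism to $\mathbb P^1$.

**Definition 3.1** (Quantum Kirwan morphism). Let $m$ be the locally constant function on $\bar I$ giving the order of the band. For $\alpha_i\in H_G(X)$ and $\beta\in H_{\mathbb C^\times}(\overline M_{n,1})$ set

$$\kappa^n(\alpha_1,\dots,\alpha_n;\beta)=\sum_dq^d\,m\,\mathrm{ev}_{\infty*}\Big(\prod_i\mathrm{ev}_i^*\alpha_i\cup\mathrm{st}^*\beta\cap[\mathcal M_n(\mathbb A,d)]\Big),$$

where the push-forward is $\mathbb C^\times$-equivariant. Put $\kappa(\alpha)=\sum_n\kappa^n(\alpha,\dots,\alpha;1)/n!$. At $\zeta=0$ we use the same formula non-equivariantly, for any $\beta\in H(\overline M_{n,1})$.

This is well defined by Theorem 2.4. The factor $m$ is the usual normalization of [AGV]. The same formula on $\overline{\mathcal M}_{0,r+1}(Y)$ defines the products $\mu_Y^r$ of the CohFT algebra $QH(Y)$. Its $G$-equivariant version on $\overline{\mathcal M}_{0,r+1}(X)$ defines the products $\mu_X^r$.

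Let $m_1,\dots,m_r$ be the orders of the distinguished nodes on $\mathcal D_{\mathbf I}$. From now on we weight components by $q^d$. Proposition 1.8 gives, for the projection $\mathrm{pr}:\mathcal D_{\mathbf I}\to\mathcal K_r$,

$$\mathrm{pr}_*\Big(m_1\cdots m_r\prod_i\mathrm{ev}_i^*\alpha_i\cap[\mathcal D_{\mathbf I}]\Big)=\prod_{j=1}^r\mathrm{ev}_j^*\kappa^{|I_j|}(\alpha_{I_j})\big|_{\zeta=c_1(T_j)}\cap[\mathcal K_r].\tag{3}$$

The same holds with a class $\beta_j$ inserted on each tooth.

*Proof of part (a).* In energy zero, $\mathcal M_n(\mathbb A)$ is empty for $n=0$. For $n\geq1$ it is $Y\times\overline M_{n,1}$ and is unobstructed. Since $\dim\overline M_{n,1}=n-1$, the energy zero part of $\kappa(\alpha)$ is $\alpha|_Y$.

Now put $\zeta=0$. By definition [W1], a morphism of CohFT algebras must satisfy, for every Cartier divisor $D=\sum a_ID_I+\sum a_\Pi D_\Pi$,

$$\begin{aligned}\kappa^n(\alpha;\beta\cup[D])={}&\sum_Ia_I\,\kappa^{n-|I|+1}\big(\mu_X^{|I|}(\alpha_I),\alpha_{I^c}\big)\\&+\sum_\Pi\sum_{k\ge0}\frac{a_\Pi}{k!}\,\mu_Y^{r+k}\big(\kappa^{|I_1|}(\alpha_{I_1}),\dots,\kappa^{|I_r|}(\alpha_{I_r}),\kappa^0,\dots,\kappa^0\big).\end{aligned}\tag{4}$$

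On the right, the Künneth components of $\beta|_{D_I}$ or $\beta|_{D_\Pi}$ are inserted. The sum over $k$ converges because $\kappa^0$ has positive energy.

We compute the cycle of $\mathrm{st}^*D$. By Lemma 1.2(b), a boundary divisor of $\mathfrak M_n(\mathbb A)$ generically parametrizes either a curve in $\mathfrak S^\circ$ with one bubble, or a comb without bubbles. There are three cases.

- The bubble carries a set $I$ of at least two markings. The divisor maps to $D_I$, and $w_i-w_j$ is a unit times the smoothing parameter. The multiplicity is $a_I$.
- The markings lie on at least two teeth, giving a partition $\Pi$, and there are $k$ unmarked teeth. The divisor maps to $D_\Pi$. By (2), $1/(w_i-w_j)$ is a unit times $\epsilon$. By Lemma 1.2(c), the multiplicity is $a_\Pi m_1\cdots m_{r+k}$.
- Otherwise the generic point maps to the interior of $\overline M_{n,1}$, and the multiplicity is zero.

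Apply $\phi^!$ and push forward by $m\,\mathrm{ev}_{\infty*}$. The divisors of the second kind are covered with degree $k!$ by $\mathfrak D_{(I_1,\dots,I_r,\emptyset,\dots,\emptyset)}$. By (3) they give the second line of (4).

A divisor of the first kind is the image of a finite birational gluing map. Its fiber product with $\mathcal M_n(\mathbb A)$ is

$$\mathcal M_{n-|I|+1}(\mathbb A)\times_{X/G}\big[\overline{\mathcal M}_{0,|I|+1}(X)/G\big].$$

The normalization triangle at the node identifies the virtual classes, as in Proposition 1.8. Pushing forward to the first factor inserts $\mu_X^{|I|}(\alpha_I)$ at the new marking. This gives the first line of (4). ∎

Taking for $D$ the divisor of the function $w_1-w_2$ shows in particular that each derivative of $\kappa|_{\zeta=0}$ is a homomorphism of quantum products.

### 3.2. The adiabatic limit theorem

*Proof of part (b).* By Lemma 1.2, the divisor of $\epsilon$ on $[\mathfrak M_n(C)]$ is the sum of the closures of the comb strata, with multiplicities $m_1\cdots m_r$. The teeth of a comb can be ordered in $r!$ ways. Applying $\phi^!$, the Gysin restriction of the virtual class to $\epsilon=0$ is

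$$[\mathcal M_n(C)]\big|_{\epsilon=0}=\sum_{r\ge0}\frac1{r!}\sum_{\mathbf I=(I_1,\dots,I_r)}m_1\cdots m_r\,[\mathcal D_{\mathbf I}],\tag{5}$$

where the classes on the right are pushed forward to the fiber.

Integrate $\frac1{n!}\prod_i\mathrm{ev}_i^*\alpha$ over (5) and sum over $n$. There are $n!/(n_1!\cdots n_r!)$ ordered partitions with $|I_j|=n_j$. By (3) the result is therefore $\tau_Y(\kappa(\alpha))$.

Since $\epsilon$ is proper, the integrals over $\epsilon=0$ and $\epsilon=1$ agree. By Lemma 1.7, in any bounded range of energy the latter is $\tau_X^G(\alpha)$ for all large $\rho$. ∎

## 4. Localized graph potentials

In this section we prove part (c) by applying (5) equivariantly. Let $C=\mathbb P^1$, and let $\mathbb C^\times$ rotate it with weight $\zeta$ on $T_0\mathbb P^1$.

Define $\mathcal M_n^-$ as we defined $\mathcal M_n(C)$, with two changes. The map $\pi$ must be an isomorphism near $\infty$. The point $z_0=\pi^{-1}(\infty)$ is a possibly twisted marking, and must not be a defect. Likewise let $\mathcal K_r^-$ parametrize twisted stable maps to $\mathbb P^1\times Y$ with $r$ markings and an additional marking $z_0$ over $\infty$, near which $\pi$ is an isomorphism. The local computations of Section 1 and the proof of boundedness are unaffected. So (3) and (5) hold equivariantly for these stacks.

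The fixed locus of $\mathcal M^-_n$ is proper over $\mathbb A^1$ in bounded energy. Indeed, for a fixed object all nodes and defects lie over $0$, and $f$ is constant on the principal component. In Proposition 2.1 the ideal $\mathcal I$ may then be chosen trivial away from $0$. So the limits constructed in Section 2 acquire no new components or bad points away from $0$, and lie in $\mathcal M_n^-$. The same applies to limits of fixed twisted stable maps in $\mathcal K_r^-$.

After inverting $\zeta$, push-forward from the fixed locus is an isomorphism of equivariant Chow groups [Kr, Section 5.3]. This defines $\mathrm{ev}_{\infty*}$ whenever the fixed locus is proper, compatibly with proper equivariant maps. The *localized potentials* are

$$\tau^G_{X,-}(\alpha)=\sum_n\frac m{n!}\,\mathrm{ev}_{\infty*}\Big(\prod_i\mathrm{ev}_i^*\alpha\cap[\mathcal M_n^-]\big|_{\epsilon=1}\Big),\qquad
\tau_{Y,-}(\gamma)=\sum_r\frac m{r!}\,\mathrm{ev}_{\infty*}\Big(\prod_j\mathrm{ev}_j^*\gamma\cap[\mathcal K^-_r]\Big).$$

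By virtual localization [GP], these are the sums of fixed point contributions at $0$ considered in [W3]. The second is Givental's $J$-function. The potentials with subscript $+$ are obtained by exchanging $0$ and $\infty$, which replaces $\zeta$ by $-\zeta$ throughout, including in $\kappa$.

*Proof of part (c).* The function $\epsilon$ is invariant, and is proper on the fixed locus. So $\tau^G_{X,-}$ may be computed at $\epsilon=0$ instead of $\epsilon=1$. Apply (5) and (3) as in the proof of (b). The markings of $\mathcal K^-_r$ lie over $\mathbb P^1-\{\infty\}$, so $c_1(T_j)=\zeta$. The result is $\tau_{Y,-}(\kappa(\alpha))$. The other sign follows by symmetry. ∎

**Example 4.1** (The tangent line in the adiabatic limit). Let $G=\mathbb C^\times$ act on $X=\mathbb C$ with weight one, so that $Y$ is a point. Let $\xi$ be the generator of $H_G(X)$, and take $\alpha=t\xi^2$ and $C=\mathbb P^1$.

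In degree $d$, the unmarked objects of $\mathcal M^-$ at $\epsilon=1$ are the monic polynomials of degree $d$. At the fixed point the tangent weights are $\zeta,\dots,d\zeta$, and $\xi$ restricts to $d\zeta$. So (c) reads

$$e^{\kappa/\zeta}=\sum_d\frac{q^de^{td^2\zeta}}{d!\,\zeta^d},\qquad\text{whence}\qquad\kappa=qe^{t\zeta}+q^2\,\frac{e^{4t\zeta}-e^{2t\zeta}}{2\zeta}+\cdots.$$

Let $H$ be the hyperplane class on $\mathbb P^2$ and $h_j$ the point classes on $C^2$. The coefficient of $q^2t^2$ in $\tau_X^G$ is

$$\tfrac12\int_{\mathbb P^2\times C^2}(H+2h_1)^2(H+2h_2)^2=8 .$$

If $\zeta_j$ is the class substituted at the $j$-th marking, the same coefficient in $\tau_Y\circ\kappa$ is

$$3\int_C\zeta_1+\tfrac14\int_{C^2}(\zeta_1+\zeta_2)^2 .$$

For $\zeta_j=c_1(T_j)=2h_j$ this is $6+2=8$, in agreement with (b). The cotangent lines of the nodal domain satisfy $\psi_1+\psi_2=0$ on $C^2$, so using them would give $6$.
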